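\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}

\title{The higher order extension for the fractional Laplacian\\ as a moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of R.~Yang's theorem, which represents $(-\Delta)^\gamma$, for positive non-integer $\gamma$, as a Neumann derivative of a weighted polyharmonic function on the upper half space and identifies the two energies. After a Fourier transform the solutions are parametrized by polynomials, on which the weighted Laplacian acts by differentiation and for which the boundary conditions prescribe moments.
\end{abstract}

\section{Introduction}

Caffarelli and Silvestre \cite{C-S} realized $(-\Delta)^\gamma$, $0<\gamma<1$, as a Dirichlet-to-Neumann map for the operator $\Delta_b=\Delta+\frac{b}{y}\partial_y$ on $\R^{n+1}_+$, with $b=1-2\gamma$. R.~Yang \cite[Theorem 4.1]{Y} (see also \cite{C-Y}) carried this over to $m<\gamma<m+1$. There $b=2m+1-2\gamma$, the extension $U$ of $f$ solves $\Delta_b^{m+1}U=0$, and its normal derivatives up to order $m$ are prescribed. The conclusion is that $y^b\partial_y\Delta_b^mU$ tends to a multiple of $(-\Delta)^\gamma f$, and that the weighted energy of order $m+1$ of $U$ is a multiple of the squared $H^\gamma$ seminorm of $f$.

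In this note we prove that theorem, together with existence and uniqueness, by reducing it to linear algebra. At each frequency, every solution of moderate growth is a Gaussian integral of a polynomial $p$ of degree at most $m$. The operator $-\Delta_b$ differentiates $p$, the odd boundary conditions make $p$ vanish to a given order at the origin, and the even ones prescribe its moments. These data determine $p$, because a nonzero polynomial is not orthogonal to itself. We use no properties of Bessel functions, no scattering theory, no trace or Hardy inequality, and no minimization. We first show the pattern for $\gamma=\frac52$, and then give the general proof, which is contained in \S\ref{sec:general}.

The even conditions have the form $\partial_y^{2k}U(x,0)=c_k\Delta_x^kf$. The coefficients $c_k$ printed in \cite{Y} were meant to select the scattering solution of Chang and Gonz\'alez \cite{C-G}, but do not; corrected conditions were given by Case \cite{Case} and, for half-integers, by Q.~Yang \cite{QY}. Our proof works for arbitrary $c_k$, and with the corrected ones it gives the theorem for every non-integer $\gamma>0$. In the last section we return to the printed ones. With these the energy identity still holds for every $\gamma$, and the Neumann formula holds outside a discrete set of orders, on which it is false.

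Several proofs of the corrected theorem are known. Case \cite{Case} solves the full Dirichlet problem by means of conformally covariant boundary operators and a factorization on hyperbolic space. Cora and Musina \cite{C-M} treat $\gamma<\frac n2$ through Poisson kernels, Hardy inequalities and trace theorems. The most direct treatment we know, and the closest to ours, is that of Musina and Nazarov \cite{M-N}. They verify the two identities for the profile $y^\gamma K_\gamma(y)$, using Bessel recurrences and a scale of weighted Sobolev spaces of even functions, and characterize it as a minimizer; Bessel functions are also used in \cite{GF-R}. Biswas and Stinga \cite{B-S} work with semigroups and obtain uniqueness from $2m+2$ initial conditions.

We borrow the Fourier reduction from \cite{C-S,Y}. For a monomial, our integral \eqref{Phi} is the subordination formula of Stinga and Torrea \cite{S-T}, used at higher orders in \cite{R-S,B-S}, and \eqref{derivative} is the recurrence in \cite[\S3]{M-N}. The integration by parts that evaluates the energy constant also follows \cite{M-N}. What we add is to let the polynomial vary and to read the boundary conditions as a moment problem. One argument then both constructs the extension and shows that every solution of Yang's problem equals it.

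\section{The model case: $\gamma=\frac52$}

This section is only an illustration. The first order at which a coefficient appears with $b=0$ is $\gamma=\frac52$, where the problem is
\[ \Delta^3U=0,\qquad U(x,0)=f,\qquad U_y(x,0)=0,\qquad U_{yy}(x,0)=c\,\Delta_xf. \]
Put $\hat U(\xi,y)=\hat f(\xi)\phi(|\xi|y)$ and $L=1-\partial_z^2$, so that $L^3\phi=0$. The decaying solutions are spanned by
\[ \Phi_1=\sqrt\pi\,e^{-z},\qquad \Phi_t=\tfrac{\sqrt\pi}{2}(1+z)e^{-z},\qquad \Phi_{t^2}=\tfrac{\sqrt\pi}{4}(3+3z+z^2)e^{-z}. \]
The labels are chosen so that, extending linearly to quadratic polynomials $p(t)$, we have
\[ L\Phi_p=\Phi_{p'},\qquad \Phi_p'(0)=-\sqrt\pi\,p(0). \]
Thus $\phi'(0)=0$ says that $t$ divides $p$. The two remaining coefficients are fixed by $\phi(0)=1$ and $\phi''(0)=-c$, which give $\phi=(1+z+\frac{1-c}{2}z^2)e^{-z}$. From this one finds
\[ -\partial_y\Delta^2U(x,0)=4(1-c)(-\Delta)^{\frac52}f,\qquad \int_{\R^{n+1}_+}|\nabla\Delta U|^2=(3-2c+3c^2)\int_{\R^n}|\xi|^5|\hat f|^2. \]
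The two constants agree when $c=\frac13$, which is the case where $p$ is a multiple of $t^2$.

\section{The general case}\label{sec:general}

Fix a non-integer $\gamma>0$ and set
\[ m=\lfloor\gamma\rfloor,\qquad s=\gamma-m,\qquad b=1-2s,\qquad h=\lfloor m/2\rfloor,\qquad r=m-h. \]
Note that $|b|<1$ and $h\le r$. Let $D^{m+1}$ stand for $\Delta_b^r$ if $m$ is odd and for $\nabla\Delta_b^r$ if $m$ is even. A hat denotes the unitary Fourier transform in $x$.

We look for solutions in the class $X$ of functions with $\int_{\R^{n+1}_+}y^b(1+y)^{-2}|U|^2<\infty$. It contains $L^2(\R^{n+1}_+,y^b)$, and hence the space $W^{m+1,2}(\R^{n+1}_+,y^b)$ used in \cite{Y}. If $U\in X$ solves $\Delta_b^{m+1}U=0$ in the sense of distributions, then all its derivatives are square integrable on each strip $\varepsilon<y<1/\varepsilon$, by the usual interior elliptic estimate summed over translates in $x$. So the slices $\partial_y^jU(\cdot,y)$ are defined, and $\hat U(\xi,\cdot)$ is smooth for almost every $\xi$. The boundary conditions below need only hold in $H^{-\ell}(\R^n)$ for some $\ell\ge0$, which covers $L^2$ limits and Sobolev traces.

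\begin{thm}\label{thm:main}
Let $c_0=1$ and let $c_1,\dots,c_h$ be any real numbers. For each $f\in H^\gamma(\R^n)$ there is exactly one $U\in X$ such that $\Delta_b^{m+1}U=0$ in $\R^{n+1}_+$ and
\begin{align}
\lim_{y\to0}y^b\partial_y^{2k+1}U&=0 &&(1\le 2k+1\le m),\label{odd}\\
\lim_{y\to0}\partial_y^{2k}U&=c_k\Delta_x^kf &&(0\le 2k\le m).\label{even}
\end{align}
There are constants $N\in\R$ and $E>0$, depending only on $\gamma$ and the $c_k$, for which
\begin{align}
-\lim_{y\to0}y^b\partial_y(-\Delta_b)^mU&=N(-\Delta)^\gamma f\quad\text{in }H^{-\gamma}(\R^n),\label{neumann}\\
\int_{\R^{n+1}_+}y^b|D^{m+1}U|^2\,dx\,dy&=E\int_{\R^n}|\xi|^{2\gamma}|\hat f(\xi)|^2\,d\xi.\label{energy}
\end{align}
For the corrected coefficients
\begin{equation}\label{corrected}
c_k=\prod_{j=1}^k\frac{2j-1}{2(\gamma-j)}
\end{equation}
we have $N=E=2^b\,\Gamma(1-s)\,m!/\Gamma(\gamma)$.
\end{thm}

\begin{proof}
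At a frequency $\xi\ne0$, and in the variable $z=|\xi|y$, the operator $-\Delta_b$ becomes $|\xi|^2L$, where $L=1-\partial_z^2-\frac bz\partial_z$. For a complex polynomial $p$ define
\begin{equation}\label{Phi}
\Phi_p(z)=\int_0^\infty p(t)\,t^{s-1}e^{-t-z^2/(4t)}\,dt,\qquad z>0,
\end{equation}
and, when $t^k$ divides $p$, the moment $M_k(p)=\int_0^\infty p(t)\,t^{s-1-k}e^{-t}\,dt$. Put $\kappa=2^b\Gamma(1-s)$ and $g_k=\prod_{j=1}^k(j-\frac12)$. We check in Lemma \ref{lem:calculus} that
\begin{equation}\label{derivative}
L\Phi_p=\Phi_{p'},
\end{equation}
and that if $p=t^kq$ with $k\ge0$ and $q$ a polynomial, then as $z\to0$
\begin{equation}\label{limits}
\Phi_p^{(2k)}(z)\to(-1)^kg_kM_k(p),\qquad
-z^b\Phi_p^{(2k+1)}(z)\to\kappa\,q(0)\prod_{j=1}^k\Big(\frac b2-j\Big),
\end{equation}
both functions being $O(e^{-z/2})$ on $(0,\infty)$.

\medskip\noindent\textit{The moment problem.}
Let $V=\{t^rq:\deg q\le h\}$, a space of dimension $h+1$. If $M_0,\dots,M_h$ all vanish on $t^rq\in V$, then $q$ is orthogonal to $1,t,\dots,t^h$ for the positive weight $t^{r-h+s-1}e^{-t}$. It is then orthogonal to itself, so $q=0$. Hence $(M_0,\dots,M_h)$ maps $V$ bijectively onto $\mathbb{C}^{h+1}$. Let $P\in V$ be the real polynomial with
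\begin{equation}\label{moments}
M_k(P)=c_k/g_k\qquad(0\le k\le h).
\end{equation}

\noindent\textit{Uniqueness.}
Let $U$ be a solution. Fubini's theorem and Lemma \ref{lem:all} show that for almost every $\xi$ we have $\hat U(\xi,y)=\Phi_p(|\xi|y)$, with a polynomial $p=p_\xi$ of degree at most $m$. Along a suitable sequence $y_i\to0$, the Fourier transforms of \eqref{odd} and \eqref{even} hold for almost every $\xi$. Fix such a $\xi\neq0$.

If $t^k$ divides $p$ and $k<r$, then \eqref{odd} and the second limit in \eqref{limits} show that $t^{k+1}$ divides $p$. By induction $p\in V$. Now \eqref{even} and the first limit in \eqref{limits} give $g_kM_k(p)=c_k\hat f(\xi)$ for $k\le h$. Therefore $p=\hat f(\xi)P$, that is,
\begin{equation}\label{solution}
\hat U(\xi,y)=\hat f(\xi)\,\Phi_P(|\xi|y).
\end{equation}

\noindent\textit{Existence.}
Define $U$ by \eqref{solution}. It lies in $X$ because $\Phi_P$ is bounded. By \eqref{derivative}, $(-\Delta_b)^jU$ has Fourier transform $|\xi|^{2j}\hat f(\xi)\Phi_{P^{(j)}}(|\xi|y)$, which vanishes for $j=m+1$. The transforms of $y^b\partial_y^{2k+1}U$ and $\partial_y^{2k}U$ are
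\[ |\xi|^{2k+2s}\hat f(\xi)\,z^b\Phi_P^{(2k+1)}(z)\qquad\text{and}\qquad|\xi|^{2k}\hat f(\xi)\,\Phi_P^{(2k)}(z). \]
For the $k$ occurring in \eqref{odd} and \eqref{even} these powers of $|\xi|$ are less than $\gamma$. So \eqref{limits}, \eqref{moments} and dominated convergence give the boundary conditions, even in $L^2(\R^n)$.

\medskip\noindent\textit{The two identities.}
The transform of $-y^b\partial_y(-\Delta_b)^mU$ is $|\xi|^{2\gamma}\hat f(\xi)\big(-z^b\Phi_{P^{(m)}}'(z)\big)$, and $P^{(m)}$ is a constant. Thus \eqref{limits} with $k=0$ and dominated convergence give \eqref{neumann}, with
\begin{equation}\label{N}
N=\kappa P^{(m)}.
\end{equation}
Next put $\psi=\Phi_{P^{(r)}}$. Plancherel's theorem and the substitution $z=|\xi|y$ give \eqref{energy}, with
\[ E=\int_0^\infty z^b\psi^2\,dz\quad(m\text{ odd}),\qquad E=\int_0^\infty z^b\big(\psi^2+(\psi')^2\big)\,dz\quad(m\text{ even}). \]
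This is finite because $\psi$ and $z^b\psi'$ are $O(e^{-z/2})$ and $|b|<1$. It is positive because $P\neq0$ has a degree $d\ge r$, and $L^{d-r}\psi=P^{(d)}\Phi_1\ne0$.

\medskip\noindent\textit{The constants.}
For the coefficients \eqref{corrected}, the solution of \eqref{moments} is $P=t^m/\Gamma(\gamma)$, since $M_k(t^m)=\Gamma(\gamma-k)$. So $N=\kappa\,m!/\Gamma(\gamma)$. Write $\phi_i=\Phi_{P^{(i)}}$. One integration by parts gives
\[ B_{i,j}:=\int_0^\infty z^b(\phi_i'\phi_j'+\phi_i\phi_j)\,dz=\int_0^\infty z^b\phi_{i+1}\phi_j\,dz+\kappa P^{(i)}(0)\,\phi_j(0), \]
and the last term vanishes for $i<m$. Hence $E=B_{h,r}$ for either parity of $m$, and $B_{i,j}=B_{j-1,i+1}=B_{i+1,j-1}$ whenever $i+j=m$ and $j\ge1$. Since $\phi_{m+1}=0$ and $\phi_0(0)=1$, we conclude that $E=B_{m,0}=\kappa P^{(m)}=N$.
\end{proof}

It remains to prove the two facts about $\Phi_p$ that we used.

\begin{lem}\label{lem:calculus}
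Every polynomial $p$ satisfies \eqref{derivative}. If $p=t^kq$, the two functions in \eqref{limits} are $O(e^{-z/2})$ on $(0,\infty)$ and have the limits stated there.
\end{lem}

\begin{proof}
The kernel $K=t^{s-1}e^{-z^2/(4t)}$ satisfies $K_t=K_{zz}+\frac bzK_z=K_{zz}-\frac b{2t}K$, and vanishes to infinite order at $t=0$ when $z>0$. Integrating by parts in $t$, we obtain \eqref{derivative} and also, when $t$ divides $p$,
\[ \Phi_p''=\Phi_{Ap},\qquad\text{where}\quad Ap=p-p'+\frac{b}{2t}\,p. \]
With $\tau=z^2/(4t)$ as the variable of integration,
\[ -z^b\Phi_p'(z)=2^b\int_0^\infty p(t)\,\tau^{-s}e^{-t-\tau}\,d\tau\ \longrightarrow\ \kappa\,p(0)\qquad(z\to0), \]
by dominated convergence. Since $t+\tau\ge z$, we have $e^{-t-\tau}\le e^{-z/2}e^{-(t+\tau)/2}$, so this integral and \eqref{Phi} are both $O(e^{-z/2})$.

Now $At^j=(\frac b2-j)t^{j-1}+t^j$. So if $p=t^kq$, then $\Phi_p^{(2k)}=\Phi_{A^kp}$, where $A^kp$ is a polynomial with constant term $q(0)\prod_{j=1}^k(\frac b2-j)$. This gives the bounds and the second limit. For the first, let $G(\zeta)=e^{-\zeta^2/4}$ and differentiate \eqref{Phi} directly:
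\[ \Phi_p^{(2k)}(z)=\int_0^\infty q(t)\,t^{s-1}e^{-t}\,G^{(2k)}(z/\sqrt t)\,dt. \]
Here $G^{(2k)}$ is bounded and $G^{(2k)}(0)=(-1)^k(2k)!/(4^kk!)=(-1)^kg_k$, so dominated convergence applies.
\end{proof}

\begin{lem}\label{lem:all}
Let $u$ be smooth on $(0,\infty)$, with $\int_0^\infty z^b(1+z)^{-2}|u|^2\,dz<\infty$ and $L^{j+1}u=0$. Then $u=\Phi_p$ for a polynomial $p$ of degree at most $j$.
\end{lem}

\begin{proof}
The second order equation $Lv=0$ has the bounded solution $\Phi_1>0$. It also has the solution $w=\sum_{k\ge0}a_kz^{2k}$, where $a_0=1$ and $a_k=a_{k-1}/(2k(2k-1+b))>0$, which grows faster than any power of $z$. So $L^ju=\alpha\Phi_1+\beta w$ for some constants $\alpha,\beta$. Subtracting $\alpha\Phi_{t^j/j!}$ from $u$, we may assume that $L^ju=\beta w$.

Fix a nonzero $\chi\ge0$ in $C_c^\infty(1,2)$ and let $\chi_R(z)=\chi(z/R)$. For $R\ge1$ the functions $L^j\chi_R$ are uniformly bounded and supported in $(R,2R)$. Since $L$ is symmetric for the measure $z^b\,dz$, the Cauchy--Schwarz inequality gives
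\[ \beta\int_0^\infty w\,\chi_R\,z^b\,dz=\int_0^\infty u\,(L^j\chi_R)\,z^b\,dz=O(R^2). \]
This forces $\beta=0$. Thus $L^ju=0$, and we finish by induction on $j$.
\end{proof}

\noindent\textit{Remark.} For the coefficients \eqref{corrected}, the profile $\Phi_P$ is a multiple of $\Phi_1$ with $s$ replaced by $\gamma$. The proof of \eqref{derivative} does not use $s<1$. So $U$ also solves $\Delta U+\frac{1-2\gamma}{y}U_y=0$, which is the equation of \cite{C-G}.

\section{The original coefficients}

To solve \eqref{neumann} for $(-\Delta)^\gamma f$ we need $N\ne0$. Theorem \ref{thm:main} settles this for the corrected coefficients. We now decide it for those printed in \cite{Y}, namely
\begin{equation}\label{printed}
c_k=\prod_{j=1}^k\frac1{2\gamma-4(j-1)}.
\end{equation}
The range of $k$ in the even conditions is not specified in \cite{Y}. We have taken $2k\le m$, which makes $m+1$ conditions in all; imposing more would only strengthen the hypothesis.

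\begin{lem}\label{lem:N}
For arbitrary coefficients,
\[ N=\frac{\kappa\,m!}{h!\,\Gamma(\gamma-h)}\,S,\qquad S=\sum_{k=0}^h(-1)^k\binom hk\frac{c_k}{g_k}\prod_{j=1}^k(\gamma-h-j). \]
\end{lem}

\begin{proof}
Write $P=t^rq$, so that $M_k(P)=\int_0^\infty q\,t^{\gamma-h-1-k}e^{-t}\,dt$. We pair $q$ with a Laguerre polynomial in Rodrigues' form. Leibniz's rule and \eqref{moments} give the first equality in
\[ S=\int_0^\infty q(t)\,(-\partial_t)^h\big(t^{\gamma-h-1}e^{-t}\big)\,dt=q^{(h)}\,\Gamma(\gamma-h). \]
The second comes from $h$ integrations by parts, with no boundary terms since $\gamma>2h$. Now use \eqref{N} and $P^{(m)}=m!\,q^{(h)}/h!$.
\end{proof}

\begin{cor}
With the coefficients \eqref{printed}, the energy identity \eqref{energy} holds with $E>0$ for every non-integer $\gamma>0$. The formula
\begin{equation}\label{yang}
(-\Delta)^\gamma f=C_\gamma\lim_{y\to0}y^b\partial_y\Delta_b^mU
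\end{equation}
holds for all non-integer $\gamma>0$ outside a set that is finite in each bounded interval. For $\gamma$ in that set, no constant $C_\gamma$ makes it true for all solutions in $W^{m+1,2}(\R^{n+1}_+,y^b)$. The smallest such order is $\gamma=(29+\sqrt{481})/8\approx6.37$.
\end{cor}

\begin{proof}
The first claim is part of Theorem \ref{thm:main}, and if $S\ne0$ then \eqref{yang} holds with $C_\gamma=(-1)^{m+1}/N$. For $2h<\gamma<2h+2$, $S$ is given by the rational function
\[ S_h(\gamma)=\sum_{k=0}^h(-1)^k\binom hk\prod_{j=1}^k\frac{\gamma-h-j}{(2j-1)(\gamma-2j+2)}. \]
We have $S_0=1$ and $S_1=2/\gamma$. For $h\ge2$, the limit of $(2h-1)!!\,S_h(\gamma)$ as $\gamma\to\infty$ is an integer congruent to $(-1)^h$ modulo $2h-1$. So $S_h$ is not identically zero and has finitely many zeros. Moreover
\[ S_2=\frac{6-\gamma}{\gamma}+\frac{(\gamma-3)(\gamma-4)}{3\gamma(\gamma-2)},\qquad S_3=-\frac{2(8\gamma^2-58\gamma+45)}{15\gamma(\gamma-2)}. \]
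The first is positive on $(4,6)$, and the second vanishes in $(6,8)$ exactly at the stated value.

Suppose finally that $S=0$, and take $0\ne\hat f\in C_c^\infty(\R^n\setminus\{0\})$. By Lemma \ref{lem:calculus}, the derivatives of $\Phi_P$ up to order $2r+1\ge m+1$ lie in $L^2(z^b\,dz)$, and so do all $L^j\Phi_P$ and $(L^j\Phi_P)'$. Hence \eqref{solution} defines a solution in $W^{m+1,2}(\R^{n+1}_+,y^b)$, whether that space is normed by partial derivatives or by powers of $\Delta_b$. For this solution the limit in \eqref{yang} is zero, while $(-\Delta)^\gamma f\ne0$.
\end{proof}

\noindent\textit{Remark.} The profile prescribed in the proof of \cite[Theorem 4.1]{Y} corresponds to \eqref{printed} multiplied by $(-1)^k$. With that sign every term of $S$ is positive, so \eqref{yang} then holds for every non-integer $\gamma>0$, as it does for \eqref{corrected}.

\end{document}
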